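\documentclass{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\def\ZZ{\mathbb{Z}}
\def\Ee{\mathcal{E}}
\def\Cc{\mathcal{C}}
\def\Mod{\mathrm{Mod}}
\def\sSet{s\mathrm{Set}}
\def\Hom{\mathrm{Hom}}
\def\id{\mathrm{id}}
\def\diag{\mathrm{diag}\,}
\def\onto{\twoheadrightarrow}

\theoremstyle{plain}
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}

\title{Gabriel-Morita theory via the bar resolution of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}We give a short proof of a corrected form of the theorem of Berger and Ratkovic comparing algebras over a strong monad $T$ with modules over $T(I)$. Their argument uses that $T$ commutes with geometric realisation. We show by a counterexample that this does not follow from their hypotheses, and that the theorem is false without it. Once it is assumed, along with a mild smallness condition, neither excisiveness nor preservation of cofibre sequences is needed.\end{abstract}

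\maketitle

\section*{Introduction}

The theorems of Morita \cite{Mor} and Gabriel \cite{Gab} recognise a module category from the endomorphism ring of a generator. Berger and Ratkovic \cite{BR} proposed a homotopical counterpart which generalises a theorem of Schwede \cite{Sch}. A strong monad $T$ on a monoidal model category $(\Ee,\otimes,I)$ determines a monoid $T(I)$ and an adjunction $\lambda_!:\Mod_{T(I)}\rightleftarrows\Ee^T:\lambda^*$. Their main result \cite[Theorem 3.13]{BR} asserts that, under hypotheses recalled in Section \ref{hyp}, this is a Quillen equivalence exactly when the strength of $T$ is a weak equivalence at cofibrant objects.

\emph{That statement cannot be proved as printed, because it is false.} Theorem \ref{counter} gives a counterexample. The fault lies in the proof of \cite[Theorem 4.10]{BR}, where geometric realisation is treated as a sifted colimit in order to conclude that the forgetful functor, and hence $T$, commutes with it. Realisation is a \emph{weighted} colimit. It involves tensors, which the forgetful functor need not preserve.

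Our Theorem \ref{main} proves the statement with this commutation made a hypothesis. The only other addition concerns size: we ask that the generating cofibrations have small codomains as well as small domains, which is automatic in a locally presentable category. In other respects the theorem is stronger than the original, since $\Ee$ need not be excisive or left proper, $T$ need not preserve cofibre sequences, and nothing is assumed about cell attachments of algebras.

The argument of \cite{BR} combines an induction over cells, diagram lemmas for excisive categories and a theory of $\tau$-cofibrations, applied to the bar resolution of algebras. We use none of these. We resolve a \emph{module} by free modules, on which the unit of the adjunction is the strength, and we realise. The one point needing care is that $\lambda_!$ of the resolution is Reedy cofibrant in $\Ee$. This follows from a retract argument.

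Comparing monads degreewise on a bar resolution is an old method. It goes back to May \cite{May}; see also Schwede \cite{Sch}, Johnson-Noel \cite{JN}, Batanin-Berger \cite[Theorem 8.2]{BB} and, for $\infty$-categories, Lurie \cite[Section 4.7.3]{HA}. Fat resolutions come from Segal \cite{Seg} and are applied to monads in \cite{BR} and \cite[Lemma 8.17]{GKRW}. Reedy cofibrancy of the resolution is commonly a hypothesis, as in the recent monadicity theorem of Kong-May-Zou \cite{KMZ}. Our way of deriving it was suggested by the link between cofibrant generation and cellular squares found by Lieberman-Rosick\'y-Vasey \cite{LRV}. The model structure in our counterexample imitates the orbit model structures of Dwyer-Kan \cite{DK}.

Here is the plan of the text.\vspace{1ex}

Section \ref{strong} describes the functor $\lambda_!$ and its behaviour under realisation.

Section \ref{GM} recalls the hypotheses of \cite{BR} and proves the corrected theorem.

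Section \ref{bar} supplies the two facts about the bar resolution used in that proof.

Section \ref{example} constructs the counterexample. The proof does not depend on it.\vspace{1ex}

{\bf Terminology.} For model categories we follow \cite{Hi,Hov}. As in \cite{BR}, a \emph{cell extension} is a cofibration between cofibrant objects, and a monoidal model category is \emph{tractable} if its unit is cofibrant and it is cofibrantly generated with cell extensions as generating cofibrations. An object $X$ is \emph{$\kappa$-small} if $\Ee(X,-)$ preserves colimits of continuous $\kappa$-chains of cofibrations. It is \emph{small} if this holds for all sufficiently large regular cardinals $\kappa$. Domains of generating cofibrations are small in any cofibrantly generated model category. If the codomains are small too, then every cofibrant object is small, because smallness passes to colimits and retracts \cite[Section 10.4]{Hi}.

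\section{Strong monads and geometric realisation}\label{strong}

In Sections \ref{strong}--\ref{bar}, $(\Ee,\otimes,I)$ is a pointed tractable monoidal model category and $(T,\mu,\eta,\sigma)$ is a strong monad on $\Ee$ which preserves reflexive coequalisers. Suppressing the constraints of $\otimes$, the strength $\sigma_{X,Y}:X\otimes TY\to T(X\otimes Y)$ is a natural map satisfying
\begin{align*}
\sigma_{I,Y}&=\id,&\sigma_{X,Y\otimes Z}(X\otimes\sigma_{Y,Z})&=\sigma_{X\otimes Y,Z},\\
\sigma_{X,Y}(X\otimes\eta_Y)&=\eta_{X\otimes Y},&\sigma_{X,Y}(X\otimes\mu_Y)&=\mu_{X\otimes Y}\,T(\sigma_{X,Y})\,\sigma_{X,TY}.
\end{align*}

\subsection{Linear approximation}
Put $R=T(I)$ and $\lambda_X=\sigma_{X,I}:X\otimes R\to TX$. The axioms give
\begin{equation}\label{assoc}\lambda_{X\otimes Y}=\sigma_{X,Y}(X\otimes\lambda_Y)\end{equation}
and $\lambda_X(X\otimes\mu_I\lambda_R)=\mu_X\,T(\lambda_X)\,\lambda_{X\otimes R}$. Thus $R$ is a monoid with unit $\eta_I$ and product $\mu_I\lambda_R$, and $\lambda:-\otimes R\to T$ is a map of monads.

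Restriction along $\lambda$ is a functor $\lambda^*$ from $T$-algebras to right $R$-modules. Its left adjoint $\lambda_!$ sends a module $(M,a:M\otimes R\to M)$ to the coequaliser of the reflexive pair of algebra maps
\begin{equation}\label{coeq}T(a),\ \mu_M\,T(\lambda_M)\ :\ T(M\otimes R)\rightrightarrows TM.\end{equation}
This coequaliser is computed in $\Ee$. We write $GM$ for the object of $\Ee$ underlying $\lambda_!M$. The unit of the adjunction is the composite $u_M:M\to TM\to GM$. On free modules we have, naturally in $X$,
\begin{equation}\label{free}G(X\otimes R)=TX\quad\text{and}\quad u_{X\otimes R}=\lambda_X.\end{equation}

\subsection{Geometric realisation}\label{real}
A \emph{standard system of simplices} \cite[Appendix]{BM} is a cosimplicial object $\delta$ of $\Ee$ with $\delta^0=I$, whose colimit-preserving extension $|-|_\delta:\sSet\to\Ee$ is a left Quillen functor and is lax symmetric monoidal with weakly invertible structure maps. We fix one.

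The \emph{realisation} of a simplicial object $X$ is the coend $|X|=\int^n\delta^n\otimes X_n$. Since $\delta$ is Reedy cofibrant, realisation is a left Quillen functor for the Reedy model structure \cite[A.2.9.26]{HTT}. In particular, it takes degreewise weak equivalences between Reedy cofibrant objects to weak equivalences. As $|X\otimes R|=|X|\otimes R$, the realisation of a simplicial module is a module.

\begin{defn}The monad $T$ \emph{commutes with realisation} if, for every simplicial object $X$, the map $c_X:|TX|\to T|X|$ with components
$$\delta^n\otimes TX_n\xrightarrow{\ \sigma\ }T(\delta^n\otimes X_n)\longrightarrow T|X|$$
is invertible.\end{defn}

\begin{lem}\label{Greal}For each simplicial module $P$ there is a map $\bar c:|GP|\to G|P|$ with $\bar c\,|u_P|=u_{|P|}$. It is invertible if $T$ commutes with realisation.\end{lem}

\begin{proof}The maps $c_{P\otimes R}$ and $c_P$ define a morphism from the realisation of the pair (\ref{coeq}) for $P$ to the pair (\ref{coeq}) for $|P|$. For the first arrow of the pair this is naturality of $c$. For the second it follows from (\ref{assoc}) and the compatibility of $\sigma$ with $\mu$. Realisation preserves coequalisers, so we may take for $\bar c$ the induced map of coequalisers. The formula for the unit comes from $c_P|\eta_P|=\eta_{|P|}$.\end{proof}

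\section{The Gabriel-Morita equivalence}\label{GM}

We first recall the original statement and then prove the corrected one. The properties of the bar resolution that we need are established in Section \ref{bar}.

\subsection{The hypotheses of Berger and Ratkovic}\label{hyp}
A model category is \emph{excisive} if it is pointed and left proper and its derived suspension reflects isomorphisms. A strong monad $T$ is \emph{excellent} if it preserves filtered colimits and reflexive coequalisers, $\eta_X$ is a cofibration for cofibrant $X$, and the model structure transfers to $\Ee^T$. It is \emph{homotopically right exact} if
\begin{enumerate}
\item[(i)]$T(*)=*$;
\item[(ii)]$T$ preserves cell extensions;
\item[(iii)]$TY/TX\to T(Y/X)$ is a weak equivalence for each cell extension $X\to Y$;
\item[(iv)]for each cell extension $X\to Y$, every pushout in $\Ee^T$ of $TX\to TY$ along a map to a cofibrant algebra is a cell extension in $\Ee$.
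\end{enumerate}
For a tractable monoidal model category $\Ee$ with standard system of simplices, \cite[Theorem 3.13]{BR} makes the following claim.
\begin{quote}$(\star)$ If $\Ee$ is excisive and $T$ is excellent and homotopically right exact, then $(\lambda_!,\lambda^*)$ is a Quillen equivalence if and only if $\sigma_{X,Y}$ is a weak equivalence for all cofibrant $X,Y$.\end{quote}

\subsection{The corrected theorem}
Of excisiveness we retain only that $\Ee$ is pointed, and of (i)--(iv) only (ii).

\begin{thm}\label{main}Let $\Ee$ be a pointed tractable monoidal model category with standard system of simplices, whose generating cofibrations have small codomains. Let $T$ be an excellent monad which preserves cell extensions and commutes with realisation.

Then $\lambda_!:\Mod_{T(I)}\rightleftarrows\Ee^T:\lambda^*$ is a Quillen equivalence if and only if $\sigma_{X,Y}$ is a weak equivalence for all cofibrant $X,Y$.\end{thm}

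\begin{proof}The object $R$ is cofibrant, so $-\otimes R$ is a left Quillen endofunctor of $\Ee$. Colimits of modules are computed in $\Ee$. Hence the model structure transfers to $\Mod_R$, and cofibrant modules are cofibrant in $\Ee$. The functor $\lambda^*$ preserves and reflects fibrations and weak equivalences. So we have a Quillen adjunction, and it is a Quillen equivalence if and only if $u_M$ is a weak equivalence for every cofibrant module $M$.

Suppose that it is. By (\ref{free}), $\lambda_Y$ is a weak equivalence of cofibrant objects for every cofibrant $Y$. For cofibrant $X$ the maps $X\otimes\lambda_Y$ and $\lambda_{X\otimes Y}$ are then weak equivalences, and by (\ref{assoc}) so is $\sigma_{X,Y}$.

Conversely, suppose that $\lambda_X=\sigma_{X,I}$ is a weak equivalence for cofibrant $X$. Let $M$ be a cofibrant module and $P$ its fat bar resolution, defined in Section \ref{fat}. Lemma \ref{Greal} gives a commutative diagram
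$$\xymatrix@C=1.5cm{
|P|\ar[r]^{|u_P|}\ar[d]&|GP|\ar[r]^{\bar c}_{\cong}&G|P|\ar[d]\\
M\ar[rr]^{u_M}&&GM.}$$
By Lemma \ref{resolution}(b) the left vertical map is a weak equivalence of cofibrant modules. As $\lambda_!$ is a left Quillen functor, the right vertical map is a weak equivalence too. By Lemma \ref{resolution}(a) and (\ref{free}), $u_P:P\to GP$ is a degreewise weak equivalence with Reedy cofibrant domain. Its codomain is Reedy cofibrant by Proposition \ref{Reedy}. Therefore $|u_P|$ is a weak equivalence, and so is $u_M$.\end{proof}

\begin{rem}Commutation with realisation was used only to invert $\bar c$. Without it, the last paragraph shows that $u_M$ is a weak equivalence if and only if $\bar c$ is one. So this map is the exact obstruction.

Smallness of the codomains is used only in Proposition \ref{Reedy}. That hypothesis, and all of Section \ref{cubes}, can be omitted when realisation in $\Ee$ preserves degreewise weak equivalences between degreewise cofibrant objects.\end{rem}

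\subsection{The case of $\Gamma$-spaces}
Both added hypotheses hold in the application of $(\star)$ to Schwede's theorem \cite[Theorem 4.4]{Sch} given in \cite[Section 3.5]{BR}. The category of $\Gamma$-spaces is locally presentable, and realisation is the diagonal. The monad of a simplicial Lawvere theory acts on $n$-simplices through a monad $T_n$ on pointed sets. Hence $|TX|(k_+)$ and $T|X|(k_+)$ have the same set of $n$-simplices, namely $T_n(X_n(k_+)_n)$.

\section{Fat bar resolution and Reedy cofibrancy}\label{bar}

We keep the hypotheses of Theorem \ref{main}, except that $T$ need not commute with realisation, and we fix a cofibrant module $M$.

\subsection{The fat bar resolution of a module}\label{fat}
The objects $N_k=M\otimes R^{\otimes k}$ are cofibrant in $\Ee$. The \emph{bar resolution} $B=B(M)$ is the usual simplicial module with $B_k=N_k\otimes R$, augmented over $B_{-1}=M$. Its face $d_i$ multiplies the factors $i$ and $i+1$, where $M$ is the factor $0$. The maps $h=B_k\otimes\eta_I:B_k\to B_{k+1}$ of $\Ee$, for $k\geq-1$, satisfy
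\begin{equation}\label{extra}d_ih=hd_i\quad(0\leq i\leq k),\qquad d_{k+1}h=\id.\end{equation}

The \emph{fat bar resolution} $P$ is obtained by restricting $B$ to the category $\Delta_{inj}$ of injective simplicial operators and taking the left Kan extension back to $\Delta$. Thus
\begin{equation}\label{Pn}P_n=\Big(\bigvee_{[n]\onto[k]}N_k\Big)\otimes R,\qquad|P|=\int^{[k]\in\Delta_{inj}}\delta^k\otimes B_k.\end{equation}
The degeneracies of $P$ are the inclusions of summands given by composing surjections.

\begin{lem}\label{resolution}
{\rm(a)} Each $P_n$ is free on a cofibrant object, and $P$ is Reedy cofibrant as a simplicial object of $\Ee$.

{\rm(b)} The augmentation $|P|\to M$ is a weak equivalence of cofibrant modules.
\end{lem}

\begin{proof}(a) This is read off from (\ref{Pn}). The $n$-th latching map is the inclusion of all summands other than $N_n\otimes R$.

(b) The $k$-th skeleton of the coend (\ref{Pn}) arises from the previous one by attaching the free module map on the cofibration $|\partial\Delta[k]|_\delta\otimes N_k\to\delta^k\otimes N_k$. So $|P|$ is a cofibrant module.

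Now add a last vertex to each simplex, including the empty one. In other words, form in $\Ee$ the coend
$$C=\int^{[k],\ k\geq-1}\delta^{k+1}\otimes B_k$$
over injective operators, which act on $[k+1]$ by preserving the last vertex. Its skeletal filtration starts with $\delta^0\otimes B_{-1}=M$. The $k$-th step attaches $\delta^{k+1}\otimes B_k$ along $|\Lambda^{k+1}[k+1]|_\delta\otimes B_k$, where the horn consists of the faces containing the last vertex. Hence $M\to C$ is an acyclic cofibration, and its retraction, the augmentation $C\to M$, is a weak equivalence.

The inclusions $\delta^k\to\delta^{k+1}$ opposite to the last vertex define a map $|P|\to C$. By the first identity in (\ref{extra}), the maps $\delta^{k+1}\otimes h$ define a map $C\to|P|$. Both lie over $M$, and by the second identity the composite $|P|\to C\to|P|$ is the identity. So $|P|\to M$ is a retract of the weak equivalence $C\to M$.\end{proof}

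\subsection{Cubes of degeneracies}\label{cubes}
Let $q:QX\to X$ be the functorial acyclic fibration given by Quillen's small object argument. Recall that $QX$ is the colimit of a continuous chain $(Q_\beta X)$ of fixed length with $Q_0X=*$. The object $Q_{\beta+1}X$ arises from $Q_\beta X$ by attaching one cell for each generating cofibration $f:A\to A'$ and each element of
$$D_{\beta,f}(X)=\Ee(A,Q_\beta X)\times_{\Ee(A,X)}\Ee(A',X).$$

\begin{lem}\label{soa}
{\rm(a)} For every simplicial object $X$, the simplicial object $QX$ obtained by applying $Q$ degreewise is Reedy cofibrant.

{\rm(b)} Let $\kappa$ be a regular cardinal such that the generating cofibrations have $\kappa$-small domains and codomains. Let $(X_\alpha)_{\alpha\leq\kappa}$ be a continuous chain of cofibrations in which each $X_\alpha\to X_\kappa$ has a retraction. Then every map from a $\kappa$-small object to $QX_\kappa$ factors through $QX_\alpha$ for some $\alpha<\kappa$.
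\end{lem}

\begin{proof}(a) The map $Q_\beta X\to Q_{\beta+1}X$ is a pushout of a sum of degreewise copowers $D\cdot A\to D\cdot A'$, where $D=D_{\beta,f}(X)$ is a simplicial set. These are Reedy cofibrations. Indeed, the $n$-th relative latching map is a sum of copies of $f$ and of $\id_{A'}$, indexed by the nondegenerate and the degenerate $n$-simplices of $D$ respectively.

(b) The retractions make $D_{\beta,f}(X_\alpha)\to D_{\beta,f}(X_\kappa)$ injective. So the $Q_\beta X_\alpha$ with $\alpha<\kappa$ are an increasing family of subcomplexes of $Q_\beta X_\kappa$. We show by induction on $\beta$ that they contain all its cells. Limit steps add no cells.

Suppose the claim holds for $\beta$. The subcomplexes $\bigcup_{\alpha'<\alpha}Q_\beta X_{\alpha'}$ then form a continuous chain of cofibrations with colimit $Q_\beta X_\kappa$, so any map to it from a $\kappa$-small object factors through some $Q_\beta X_\alpha$. In particular, both components of an element of $D_{\beta,f}(X_\kappa)$ come from some stage $\alpha<\kappa$. They are compatible there because $X_\alpha\to X_\kappa$ is a monomorphism. This proves the claim for $\beta+1$. The factorisation property at the last $\beta$ is (b).\end{proof}

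\begin{prop}\label{Reedy}The simplicial object $GP$ of $\Ee$ is Reedy cofibrant.\end{prop}

\begin{proof}Fix $n$. A surjection $\rho:[n]\onto[k]$ amounts to the $k$-element subset $S=\{i:\rho(i-1)<\rho(i)\}$ of $\{1,\dots,n\}$. The $n$-th latching map of a simplicial object $X$ is a functor of its cube of degeneracies $S\mapsto X_{\#S}$. By Lemma \ref{soa}(a), it suffices to show that the cube of $GP$ is a retract of the cube of $QGP$. We do so by constructing a section of $q$ which is natural on the cube.

For pointed sets $K_1,\dots,K_n$ put
$$Y(K_1,\dots,K_n)=T\Big(\bigvee_{S\subseteq\{1,\dots,n\}}\Big(\bigwedge_{i\in S}K_i\Big)\wedge N_{\#S}\Big),$$
where $K\wedge N$ is a sum of copies of $N$ indexed by $K\setminus\{*\}$. The functor $Y$ has cofibrant, hence small, values. In each variable it preserves filtered colimits and takes injections to cofibrations with a retraction. We regard an ordinal $\alpha$ as the pointed set $\{\xi:\xi<\alpha\}\sqcup\{*\}$. By (\ref{free}) and (\ref{Pn}), the cube of $GP$ is the restriction of $Y$ to $\{0\subset1\}^n$.

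Choose regular cardinals $\kappa_n,\dots,\kappa_1$, in this order, such that each $\kappa_i$ is as in Lemma \ref{soa}(b) and the objects $Y(\epsilon,0,\kappa_{i+1},\dots,\kappa_n)$, for $\epsilon\in\{0,1\}^{i-1}$, are $\kappa_i$-small. We prove by induction on $i$ that $q:QY\to Y$ has a natural section on the $i$-cube
$$\{0\subset1\}^i\times\{(\kappa_{i+1},\dots,\kappa_n)\}.$$
The case $i=0$ holds because $Y(\kappa_1,\dots,\kappa_n)$ is cofibrant. The case $i=n$ is our aim.

To pass from $i-1$ to $i$, put $\kappa=\kappa_i$ and display only the $i$-th variable. We are given sections $s:Y(\kappa)\to QY(\kappa)$, natural in $\epsilon$. Consider the pointed maps
$$j:0\to\kappa,\qquad r:\kappa\to0,\qquad z:0\to1.$$
We denote a pointed map and its images under $Y$ and $QY$ by the same letter. By Lemma \ref{soa}(b) there is an $\alpha<\kappa$ such that $sj:Y(0)\to QY(\kappa)$ factors through $QY(\alpha)$ for each of the finitely many $\epsilon$.

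Let $a:1\to\kappa$ pick out the element $\alpha$, and let $b:\kappa\to1$ be the retraction of $a$ which sends all other elements to the base point. Put
$$s_0=rsj:Y(0)\to QY(0),\qquad s_1=bsa:Y(1)\to QY(1).$$
These maps are natural in $\epsilon$, and they are sections of $q$ because $rj=\id$ and $ba=\id$. The pointed maps $b$ and $zr$ agree on all $\xi<\alpha$, so they agree on $QY(\alpha)$. Since $az=j$, we get
$$s_1z=b\,sj=zr\,sj=zs_0.$$
Thus $(s_0,s_1)$ is natural in the $i$-th direction as well.\end{proof}

This completes the proof of Theorem \ref{main}.

\section{An excisive counterexample}\label{example}

We now refute $(\star)$. We construct a homotopy invariant functor $\Psi$ of modules which preserves sifted colimits and is acyclic on free modules, but not on all modules. An operation defined on $\Psi(M)$ then changes the homotopy theory of the algebras without changing the homotopy type of the monad.

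\subsection{Coreflexive pairs}
A \emph{space} will be a pointed simplicial set. Let $\Cc$ be the category of coreflexive pairs of spaces. Its objects $Z$ consist of two maps $d^0,d^1:Z^0\to Z^1$ and a common retraction. Spaces act on $\Cc$ by the termwise smash product. Write $eZ$ for the equaliser of $d^0$ and $d^1$.

\begin{lem}\label{eq}The functor $e$ preserves monomorphisms, filtered colimits and pushouts along monomorphisms. It commutes with smash products by spaces, with mapping cones, and with diagonals of simplicial objects.\end{lem}

\begin{proof}The assertions on monomorphisms, filtered colimits and diagonals are clear. Let $Z'\subseteq Z$. Because of the retraction, $d^0$ and $d^1$ take simplices outside $Z'$ to simplices outside $Z'$. So they respect the degreewise decomposition of a pushout $W\cup_{Z'}Z$ as $W\sqcup(Z\setminus Z')$, and the equaliser is $eW\sqcup(eZ\setminus eZ')$, as required. It follows that $e$ preserves wedges. Smash products and mapping cones are wedges in each degree.\end{proof}

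Let $\Ee=\sSet_*\times\Cc$, with unit $I=(S^0,*)$ and the square-zero tensor product
$$(X,Z)\otimes(X',Z')=\big(X\wedge X',\ (X\wedge Z')\vee(X'\wedge Z)\big).$$
This is a category of pointed presheaves. The tensor product is symmetric and preserves colimits in each variable, so it is closed. Put
$$H_*(X,Z)=\tilde H_*(X;\ZZ)\oplus\tilde H_*(eZ;\ZZ).$$
By Lemma \ref{eq}, $H_*$ preserves filtered colimits and has a long exact sequence for each monomorphism and its quotient. We identify an object $Z$ of $\Cc$ with $(*,Z)$.

\begin{prop}\label{model}With monomorphisms as cofibrations and $H_*$-isomorphisms as weak equivalences, $\Ee$ is an excisive tractable monoidal model category with standard system of simplices.\end{prop}

\begin{proof}We use Smith's theorem in the following form \cite[Section 1]{Beke}. In a locally presentable category, let the cofibrations be generated by a set, and let the weak equivalences be the maps inverted by a functor to graded abelian groups which preserves filtered colimits. Suppose that acyclic cofibrations are closed under pushout and transfinite composition, and that maps with the right lifting property for all cofibrations are weak equivalences. Then these classes define a cofibrantly generated model structure.

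The monomorphisms of $\Ee$ are generated by a set \cite[Proposition 1.12]{Beke}. A monomorphism is a weak equivalence if and only if its quotient is acyclic, which gives closure under pushout. Closure under transfinite composition holds because $H_*$ preserves filtered colimits. The functors $(X,Z)\mapsto X$ and $(X,Z)\mapsto eZ$ to $\sSet$ have left adjoints which preserve monomorphisms. So they take maps with the right lifting property for monomorphisms to acyclic Kan fibrations. Hence Smith's theorem applies. All objects are cofibrant, so $\Ee$ is left proper and tractable.

The pushout-product of two monomorphisms is a monomorphism whose quotient is the tensor product of their quotients. By Lemma \ref{eq} and the K\"unneth theorem, this is acyclic if one factor is. So $\Ee$ is a monoidal model category. The strong monoidal left Quillen functor $K\mapsto(K_+,*)$ provides a standard system of simplices. Suspension is $S^1\wedge-$ and shifts $H_*$, so the derived suspension reflects isomorphisms.\end{proof}

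\subsection{A functor which vanishes on free modules}
Let $\Pi$ be an infinite cyclic group with generator $t$. A \emph{$\Pi$-space} is a right $\Pi_+$-module in spaces.

\begin{prop}\label{Psi}There is a functor $\Psi$ from $\Pi$-spaces to $\Cc$ such that
\begin{enumerate}
\item[(a)]$\Psi$ preserves the point, monomorphisms and sifted colimits, and has a strength $K\wedge\Psi(M)\to\Psi(K\wedge M)$ for spaces $K$;
\item[(b)]$\Psi$ takes homology isomorphisms to weak equivalences;
\item[(c)]$\Psi(X\wedge\Pi_+)$ is acyclic for every space $X$;
\item[(d)]$\Psi(S^0)$ is not acyclic, where $\Pi$ acts trivially on $S^0$.
\end{enumerate}\end{prop}

\begin{proof}Let $L$ be the simplicial line with vertex set $\ZZ$ and edges $m\to m+1$, on which $t$ acts by translation. Then $L\times\Delta[n]$ is an ordered simplicial complex. Let $C^0_n$ be the disjoint union of its closed nondegenerate simplices. This is cosimplicial in $n$: an operator sends each simplex onto its image. Let $C^1_n\rightrightarrows C^0_n$ be the kernel pair of $C^0_n\to L\times\Delta[n]$. It is a reflexive pair with coequaliser $L\times\Delta[n]$, and $C^1_n$ is the disjoint union of the nonempty pairwise intersections of the simplices. So each $C^i_n$ is a sum of standard simplices, which $\Pi$ permutes freely with finitely many orbits.

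Write $\tilde\ZZ M$ for the reduced free simplicial abelian group on $M$. Define an object $\Theta(M)$ of $\Cc$, pointed by $0$, by
$$\Theta(M)^i_n=\Hom_\Pi(C^i_n,\tilde\ZZ M)\qquad(i=0,1).$$
Each of these sets is a finite product of sets $(\tilde\ZZ M)_m$. Hence $\Theta$ preserves the point, monomorphisms and sifted colimits. It has a strength, which sends $x:\Delta[n]\to K$ and $f:C^i_n\to\tilde\ZZ M$ to
$$C^i_n\xrightarrow{(x\circ\mathrm{pr},\,f)}K\times\tilde\ZZ M\longrightarrow\tilde\ZZ(K\wedge M).$$
Here $\mathrm{pr}$ is the projection to $\Delta[n]$, and the last map is $(y,\sum a_jm_j)\mapsto\sum a_j\,(y\wedge m_j)$.

The equaliser $\Phi(M)=e\Theta(M)$ is the space of equivariant maps $L\to\tilde\ZZ M$. This is the homotopy equaliser of $\id$ and $t$ on the Kan complex $\tilde\ZZ M$. So $\Phi$ takes homology isomorphisms to weak homotopy equivalences.

Let $B(M)$ be the bar resolution, with $B_k(M)=M\wedge(\Pi^{k+1})_+$, and put
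$$\Psi(M)=\mathrm{Cone}\big(\diag\Theta(B(M))\to\Theta(M)\big).$$
The functors $B_k$, the diagonal and the mapping cone preserve colimits and monomorphisms and commute with $K\wedge-$. So $\Psi$ inherits (a) from $\Theta$. By Lemma \ref{eq},
$$e\Psi(M)=\mathrm{Cone}\big(\diag\Phi(B(M))\to\Phi(M)\big),$$
which gives (b).

If $M=X\wedge\Pi_+$, inserting the unit of $\Pi$ after $X$ gives an equivariant extra degeneracy of $B(M)\to M$. Applying $\Phi$ yields an extra degeneracy again, so $\diag\Phi(B(M))\to\Phi(M)$ is a weak homotopy equivalence. This gives (c).

If $M$ is discrete, then $\Phi(M)$ is the discrete set of $t$-invariant elements of $\tilde\ZZ M$. A free $\ZZ[\Pi]$-module has no nonzero invariants, so $\Phi(B_k(S^0))=*$ for all $k\geq0$. On the other hand $\Phi(S^0)=\ZZ$. Hence $e\Psi(S^0)$ is an infinite discrete set, which gives (d).\end{proof}

\subsection{The monad}
Consider the category of triples $(M,N,\phi)$, where $M$ is a $\Pi$-space, $N$ is an object of $\Cc$ with an action of $\Pi$, and $\phi:\Psi(M)\to N$ is any map of $\Cc$. Morphisms are pairs of equivariant maps compatible with $\phi$. The forgetful functor $(M,N,\phi)\mapsto(M,N)$ to $\Ee$ has the left adjoint
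$$F(X,Z)=\big(X\wedge\Pi_+,\ (Z\vee\Psi(X\wedge\Pi_+))\wedge\Pi_+,\ \text{inclusion}\big).$$
It creates sifted colimits by Proposition \ref{Psi}(a). So the associated monad $T$ preserves sifted colimits, and by Beck's theorem its algebras are the triples.

For $E=(X,Z)$ we have
\begin{equation}\label{TE}TE=(E\wedge\Pi_+)\vee\big(\Psi(X\wedge\Pi_+)\wedge\Pi_+\big),\end{equation}
where $E\wedge\Pi_+=E\otimes(\Pi_+,*)$. The first summand has an invertible strength. The second has the strength induced by that of $\Psi$, since $(X',Z')\otimes W=X'\wedge W$ for $W$ in $\Cc$. The unit of $T$ is the inclusion of $E$ in the first summand. If $m$ denotes the product of $\Pi_+$, the multiplication of $T$ is given on the three summands of $TTE$ by
$$E\wedge m,\qquad\Psi(X\wedge\Pi_+)\wedge m,\qquad\Psi(X\wedge m)\wedge\Pi_+.$$
All these maps commute with the strengths, so $T$ is a strong monad.

\begin{thm}\label{counter}The monad $T$ is excellent and homotopically right exact, and all maps $\sigma_{E,E'}$ are weak equivalences. Nevertheless $(\lambda_!,\lambda^*)$ is not a Quillen equivalence. Thus $(\star)$ fails, even for a locally presentable $\Ee$ in which all objects are cofibrant.\end{thm}

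\begin{proof}Let $g:(X,Z)\to(X',Z')$ be a monomorphism. By the universal property, the pushout of $F(g)$ along a map to $(M,N,\phi)$ has components
$$M'=M\cup_{X\wedge\Pi_+}(X'\wedge\Pi_+),\qquad N'=N\cup_{(Z\vee\Psi(M))\wedge\Pi_+}\big((Z'\vee\Psi(M'))\wedge\Pi_+\big).$$
By Proposition \ref{Psi}(a,b), the map $(M,N)\to(M',N')$ is a monomorphism, and it is a weak equivalence if $g$ is one. The first fact is condition (iv). The second, together with preservation of filtered colimits, shows that transfinite composites of pushouts of maps $F(g)$, with $g$ an acyclic cofibration, are weak equivalences. As $\Ee^T$ is locally presentable, this is all that is needed to transfer the model structure \cite[Theorem 11.3.2]{Hi}. By (\ref{TE}), the unit of $T$ is a monomorphism and $T$ preserves monomorphisms and the point. So $T$ is excellent and satisfies (i) and (ii).

By (\ref{TE}) and Proposition \ref{Psi}(c), the inclusion $E\wedge\Pi_+\to TE$ is a natural weak equivalence compatible with the strengths. The functor $-\wedge\Pi_+$ preserves quotients and has invertible strength. The five lemma and the $2$-out-of-$3$ property therefore give (iii) and show that $\sigma_{E,E'}$ is a weak equivalence.

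It remains to find a cofibrant module at which the unit is not a weak equivalence. Taking first components is a functor $\pi$ from $T(I)$-modules to $\Pi$-spaces, with left adjoint $\pi_!M=(M,*)\otimes_{(\Pi_+,*)}T(I)$. The module $\pi_!(X\wedge\Pi_+)=(X,*)\otimes T(I)$ is free, and its second component $X\wedge\Psi(\Pi_+)\wedge\Pi_+$ is acyclic. The $\Pi$-space $L_+$ arises from $\Pi_+$ by attaching $\Delta[1]_+\wedge\Pi_+$ along $\partial\Delta[1]_+\wedge\Pi_+$. Hence $\pi_!L_+$ is a cofibrant module with acyclic second component.

On the other hand, $\lambda_!\pi_!$ is left adjoint to $\pi\lambda^*:(M,N,\phi)\mapsto M$, so that
$$\lambda_!\pi_!L_+=\big(L_+,\ \Psi(L_+)\wedge\Pi_+,\ \text{inclusion}\big).$$
The map $L_+\to S^0$ is a homology isomorphism. By Proposition \ref{Psi}(b,d), the second component of this algebra is not acyclic. So the unit at $\pi_!L_+$ is not a weak equivalence.\end{proof}

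By Theorem \ref{main}, this monad does not commute with realisation, although it preserves all sifted colimits.

\end{document}
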